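\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Hdg}[2]{\mathcal{H}^{#1,#2}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hC}{\widehat{C}}

\begin{document}

\title{Curves of Large Degree on Cubic Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Hdg{d}{g}(X)$ be the space of smooth curves of degree $d$ and genus $g$ on a smooth cubic threefold $X$. We prove that it is irreducible and normal of dimension $2d$ when $d\geq (3g+11)/2$, and also when $d\geq\max(2g+1,g+4)$. The Fermat cubic shows that no bound of the form $d\geq g+c$ suffices: the coefficient $3/2$ cannot be replaced by a number less than $11/10$.
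\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X\subset\PP^4$ be a smooth complex cubic threefold, and let $\Hdg{d}{g}(X)$ be the Hilbert scheme of smooth connected curves of degree $d$ and genus $g$ on $X$. Harris, Roth and Starr~\cite{HRS} proved that for $d\leq5$ these schemes are irreducible of dimension $2d$. Rational curves of all degrees were treated by Starr and by Coskun and Starr~\cite{CS}, and curves of genus one by Feng (see~\cite[\S1.2]{FO}). Here we treat every genus, on every smooth cubic threefold.

\begin{thm}\label{thm-main}
Suppose that
\begin{equation}\label{star}
d\geq g+4\qquad\text{and}\qquad d\geq\min\Big(2g+1,\ \frac{3g+11}{2}\Big).
\end{equation}
Then $\Hdg{d}{g}(X)$ is a nonempty, irreducible, normal local complete intersection of dimension $2d$. Its general member has semistable normal bundle.
\end{thm}

Up to an additive constant, this covers the whole range $2d\geq3g-3$ in which a $2d$-dimensional family can have general moduli.

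The curves in hyperplane sections of $X$ move in families of dimension $d+g+3$, and $\Hdg{8}{5}(X)$ has a generically non-reduced component~\cite{MN}. So the natural guess, parallel to Ein's theorems for $\PP^3$ and $\PP^4$~\cite{E1,E2}, is that $d\geq g+4$ is enough. Theorem~\ref{thm-main} confirms this for $g\leq3$. In general it is false.

\begin{thm}\label{thm-fermat}
Let $X$ be the Fermat cubic threefold. There are infinitely many positive integers $n$ such that, for all $d>11n$, the scheme $\Hdg{d}{d-n+1}(X)$ is reducible and has a component of dimension at least $3d-11n>2d$.
\end{thm}

Thus the best coefficient of $g$ in a bound valid for all $X$ lies between $11/10$ and $3/2$. We do not determine it, and we do not know whether $d\geq g+4$ suffices when $X$ is general.

To prove theorem~\ref{thm-main} we push a general curve into a hyperplane section, one piece at a time, and then connect the resulting curves on cubic surfaces. The method of degeneration comes from Harris~\cite{H}, Caporaso and Harris~\cite{CH} and Vakil~\cite{V}. In higher genus one must show that the pieces are unobstructed, although their genus may be large compared with their degree. Lemma~\ref{lem-hopf} does this. We control the surfaces swept out by curves through adjunction, as Lehmann and Tanimoto do~\cite{LT}. The proof of proposition~\ref{prop-irreg} was suggested by the principle that restriction to an anticanonical divisor is Lagrangian~\cite{DT}. The last step uses the degeneration of Abramovich and Bertram~\cite{AB}. Theorem~\ref{thm-fermat} rests on Roulleau's uniformization of a Fano surface~\cite{R} and on the large canonical degree of Shimura curves, a phenomenon exploited in~\cite{ACG}.

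\subsection{Notation}

We work over $\mathbb{C}$. The hyperplane class is $H$, and $S\subset X$ is a general hyperplane section. Every surface in $X$ has degree divisible by $3$. We write $F$ for the Fano surface of lines on $X$ and $U\to F$ for the universal line. By~\cite{CG}, $F$ is smooth and irreducible, $K_F$ is the Pl\"ucker class, and $F$ contains no rational curves.

A point is \emph{general} if it lies on no proper subvariety defined over a countable algebraically closed field of definition of the data already chosen. Any curve that we construct is a general member of an irreducible family, namely its Zariski closure over this field.

Throughout sections 3, 5 and 6 we assume \eqref{star}, except in lemma~\ref{lem-exist}. It implies
\begin{equation}\label{range}
2d\geq3g+5,\qquad d-1>\theta(g):=\min\big(2g-1,\ \tfrac32g+4\big).
\end{equation}

\section{Preliminaries}

This section collects what we need about deformations of curves, adjoint divisors and the cone over $S$.

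\subsection{Deformation Theory}\label{sec-def}

A \emph{curve} in a smooth variety $Y$ is a map $f:C\to Y$ from a smooth connected projective curve which is birational onto its image. We usually suppress $f$. Let $N=N_C$ be the normal sheaf modulo torsion. The tangent space to a family of curves at a general member injects into $H^0(N)$~\cite{AC}. We call $C$ \emph{unobstructed} if $H^1(N)=0$. If moreover $H^1(N(-\xi))=0$ for each divisor $\xi$ of degree two which $f$ fails to embed, then a general deformation of $f$ is an embedding.

Suppose that $Y$ is a threefold with $-K_Y=2H$. If $C$ has degree $n$ and ramification divisor $R$, then
\begin{equation}\label{dual}
\chi(N(-1))=-\deg R,\qquad N^\vee\otimes K_C\cong N(-2)(R).
\end{equation}
The space of curves of degree $n$ has dimension at least $2n$ at every point. It is a local complete intersection where equality holds, and it is smooth of dimension $2n$ at unobstructed curves. We write $\MM$ for the space of curves of degree $d$ and genus $g$ in $X$. It contains $\Hdg{d}{g}(X)$ as an open subset.

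If $C$ is general in a $\tau$-dimensional family of curves of genus $p$ on a surface $\Sigma$, and $\tau>p$, then $N$ is nonspecial. Hence
\begin{equation}\label{surf}
\tau+p-1\leq 2p-2-K_\Sigma\cdot C\leq C^2.
\end{equation}

Let $V_{D,p}\subset|D|$ be the Severi variety of integral curves of geometric genus $p$ on $S$, and suppose $a=D\cdot H\geq3$. Its components have dimension $a+p-1$. A general member $\Gamma$ is nodal and transverse to any given curve, and $N_\Gamma=K_\Gamma(1)$; see~\cite{H,DS}. We identify $\Gamma$ with its normalization.

Call a stable map $f:C\to Y$ \emph{flexible} if no nonzero $\eta\in H^0(f^*\Omega_Y\otimes\omega_C)$ annihilates the tangent vectors of $C$. Such $\eta$ form the dual of the obstruction space for deformations preserving the nodes. So a flexible map is a smooth point of the stack of stable maps, and its nodes can be smoothed independently. On a surface, $\eta$ has no pole at a node whose two branches have distinct tangent lines, because its residue must annihilate both.

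\subsection{Adjunction}\label{sec-adj}

Let $\Sigma$ be the minimal resolution of a normal surface with a finite map to $\PP^4$. Put
\[
A=K_\Sigma+H,\qquad h=H^2,\qquad m=A\cdot H,\qquad\chi=\chi(\OO_\Sigma).
\]
Then $K_\Sigma^2=A^2-2m+h$. Kawamata--Viehweg vanishing gives
\begin{equation}\label{kv}
h^0(A)=\chi+m/2,\qquad h^0(A+H)=\chi+m+h.
\end{equation}
By the classification of extremal rays, $A$ is nef unless $\Sigma=\PP^2$ and $h\in\{1,4\}$, or $\Sigma$ is a \emph{scroll}, i.e., a $\PP^1$-bundle with fibers of degree one. In these exceptional cases $A$ is not effective.

Suppose that $A$ is nef. If $A^2>0$, then $h^0(A)\leq A^2+2$ by~\cite[theorem 1.1]{Fu}, that is,
\begin{equation}\label{fujita}
m\leq2A^2+4-2\chi.
\end{equation}
If $A^2=0$ and $A\not\equiv0$, the base point free theorem gives a fibration with fiber $G$ such that $H\cdot G=2$ and $A\equiv\frac m2G$. Here $h\geq4$, since the sectional genus is at least two. For a curve $C$ of degree $n$ with $e=C\cdot G$, the Hodge index theorem applied to $2C-eH$ gives
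\begin{equation}\label{conic}
C^2\leq en-e^2h/4.
\end{equation}

\subsection{The Cubic Cone}

Let $L=\OO_S(1)$. Let $\hX\to S$ be the $\PP^1$-bundle obtained from the total space of $L$ by adding a section $S_\infty$. We call its fibers \emph{rulings}. Write $S_0$ for the zero section and $H$ for its class. Then $-K_{\hX}=2H$, and $|H|$ contracts $S_\infty$ and maps $\hX$ onto the cone over $S$ in $\PP^4$.

A curve in $\hX$ not contained in $S_\infty$ is a triple $(\Gamma,Q,s)$. Here $\Gamma$ is the projection to $S$, the divisor $Q$ is the pullback of $S_\infty$, and $s$ is a section of $\OO(1)=L(Q)$ with no zero on $Q$. We write $a$ for the degree of $\Gamma$ and $p$ for the genus, so the degree of the curve is $a+\deg Q$. The curve is \emph{simple} if $\Gamma$ is birational onto its image. When $\Gamma$ is an immersion there is an exact sequence
\begin{equation}\label{vert}
0\longrightarrow L(2Q)\longrightarrow N\longrightarrow N_\Gamma\longrightarrow0.
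\end{equation}

\begin{lem}\label{lem-simple}
An embedded unobstructed curve $C=(\Gamma,Q,s)$ which is not a ruling is simple.
\end{lem}

\begin{proof}
Suppose that $C$ has degree $e\geq2$ over the normalization $B$ of its image in $S$. On $\hX\times_SB$ the class of $C$ is $eH$ plus an effective sum of fibers. So the normal bundle of $C$ in this surface contains $\OO(2)$. By \eqref{dual}, $H^1(N)\neq0$.
\end{proof}

\subsection{Curves through Fixed Points}

Consider a nonconstant one-parameter family of curves of degree $k\geq2$ in projective space. Suppose that they meet a hyperplane transversally in points $q_1,\dots,q_k$, of which $q_2,\dots,q_k$ are fixed. Complete the base to a smooth projective curve $B$. Let $\mathcal C\to B$ be the normalized closure of the family, and let $\sigma_i$ be the section given by $q_i$.

\begin{lem}\label{lem-break}
\begin{enumerate}
\item If $q_1$ never reaches $q_2$, then some fiber has a component which maps into the hyperplane and meets $\sigma_2$.
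\item Suppose that $q_1$ describes a curve $\gamma$ of degree $a>k^2/(k-1)$ having $q_2,\dots,q_k$ as smooth points. Then some fiber has a component which maps into the hyperplane.
\end{enumerate}
\end{lem}

\begin{proof}
We use Mumford's intersection pairing on $\mathcal C$. The hyperplane pulls back to $\sum\sigma_i+V$, where $V$ is effective and vertical. In (1) we have $0=H\cdot\sigma_2=\sigma_2^2+V\cdot\sigma_2$. Since $\sigma_2$ is contracted, $\sigma_2^2<0$, so $V$ meets $\sigma_2$.

In (2), suppose $V=0$. Let $e$ be the degree of $B\to\gamma$, and put $t_i=\sigma_1\cdot\sigma_i$ for $i\geq2$. A function which restricts to a local parameter of $\gamma$ at $q_i$ vanishes on $\sigma_i$, so $t_i\leq e$. With $t=\sum t_i$ we have $\sigma_i^2=-t_i$ and $\sigma_1^2=ea-t$. The Hodge index theorem gives
\[
0\geq\Big(\sigma_1-\frac1{k-1}\sum_{i\geq2}\sigma_i\Big)^2=ea-\frac{k^2t}{(k-1)^2}\geq e\Big(a-\frac{k^2}{k-1}\Big),
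\]
a contradiction.
\end{proof}

\section{Curves Moving on Surfaces}

In this section $Y$ is $X$ or $\hX$. We bound families of curves whose normal bundles have large line subbundles.

\begin{lem}\label{lem-sweep}
Let $W$ be an irreducible family of curves in $Y$, with tangent space $T\subset H^0(N)$ at a general member $C$. Let $N'\subset N$ be a line subbundle. Put $\tau=\dim(T\cap H^0(N'))$ and $\sigma=\dim W-\tau$, and suppose $\tau\geq\sigma+2$.

Then $C$ moves in a $\tau$-dimensional subfamily which sweeps out a surface, whose tangent planes along $C$ are given by $N'$. These surfaces form a family of dimension $\sigma$.
\end{lem}

\begin{proof}
Let $T'=T\cap H^0(N')$, and let $x_0,\dots,x_\sigma\in C$ be general. A section in $T$ vanishing at $\sigma$ of these points lies in $T'$. Hence the deformations of $C$ through any $\sigma$ of the points sweep out a surface. So do the deformations through all $\sigma+1$, because $\tau\geq\sigma+2$. These surfaces therefore coincide. Changing one point at a time, we see that the surface depends only on $C$.

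The tangent space to the family of curves with a given surface lies in $T'$. It contains $T'(-x_1-\dots-x_\sigma)$ for all general $x_i$, and these subspaces span $T'$.
\end{proof}

Let $\Sigma$ be the minimal resolution of the normalized image of this surface in $\PP^4$. A first order deformation $v$ of a map $\phi$ from a smooth surface to $Y$ gives a section $v\wedge d\phi\wedge d\phi$ of $K+2H$. This section vanishes wherever $\phi$ is not an immersion. Since $h^0(K+2H)$ is a birational invariant,
\begin{equation}\label{sigma}
\sigma\leq h^0(A+H)=\chi+m+h.
\end{equation}

\subsection{Obstructed Curves}

\begin{lem}\label{lem-obs}
Let $W$ be an irreducible $w$-dimensional family of obstructed curves of degree $n$ and genus $p$ in $Y$, with
\[
n\geq p+2,\qquad w\geq2n-1,\qquad w-n>\theta(p).
\]
If $Y=\hX$, assume that the curves are simple and $p\geq1$. Then $Y=X$, lemma~\ref{lem-sweep} applies with $\tau>p$, and $\Sigma$ is a scroll.
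\end{lem}

\begin{proof}
Let $N'$ be the kernel of a nonzero map $N\to K_C$. Then $\sigma\leq p$ and $\tau\geq w-p\geq p+3$, so lemma~\ref{lem-sweep} applies.

Suppose $Y=\hX$. If the surface is a union of rulings, then $C$ is a section of a ruled surface with $C^2=2n-a$. By \eqref{surf}, $w\leq2n-a+1\leq2n-2$, a contradiction. So $\Sigma$ dominates $S$. It is not a scroll, as $S$ has finitely many lines. It is not $\PP^2$ with $h\leq4$, as some member of $|H|$ dominates an elliptic curve. If $Y=X$, then $h\neq1,4$. So in both cases it remains to exclude that $A$ is nef.

Suppose that it is, and put $b=A\cdot C\geq0$. By \eqref{surf},
\[
\tau\leq n+p-1-b,\qquad C^2\geq w-1.
\]
Thus $b\leq2p-1-(w-n)$. In particular $w-n\leq2p-1$, so the hypothesis gives $w-n>\frac32p+4$. It follows that
\[
b<p/2-5,\qquad C^2>\tfrac52p+5>5b+30.
\]
As $C$ moves and $K_\Sigma\cdot C=b-n<0$, the surface is birationally ruled. So $\chi\leq1$ and $K_\Sigma^2\leq8\chi+1$, and \eqref{sigma} gives $\sigma\leq9\chi+1+3m-A^2$. We claim that $\sigma\leq2b+10$.

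If $A^2>0$, then $b^2\geq A^2C^2$ gives $5A^2\leq b$ and $b\geq6$. By \eqref{fujita}, $\sigma\leq5A^2+16\leq2b+10$. If $A\equiv0$, then $\sigma\leq10$. In the remaining case, $C^2\geq2n-2$ and \eqref{conic} give $C\cdot G\geq3$. So $3m\leq2b$, and the claim holds again.

Now $w=\tau+\sigma\leq n+p+b+9<n+\frac32p+4$, a contradiction.
\end{proof}

\begin{lem}\label{lem-scroll}
In lemma~\ref{lem-sweep}, suppose that $W\subset\Hdg{d}{g}(X)$, that $\tau>g$, and that $\Sigma$ is a scroll. Then $\dim W\leq2d-3$.
\end{lem}

\begin{proof}
The base of $\Sigma$ is a curve in $F$ of genus $q\geq1$. Its normal bundle has degree less than $2q-2$, so $\sigma\leq q-1$. Let $e$ be the degree of $C$ over the base, and put $u=2d-eh$. Then
\[
C^2=eu,\qquad g-1=(e-1)u/2+e(q-1),\qquad\tau\leq C^2-g+1.
\]
If $e=1$, then $\tau+\sigma\leq2d-h\leq2d-3$. If $e\geq2$, then $C^2\leq4(g-1)-4e(q-1)$, so $\tau+\sigma\leq3g-3\leq2d-3$.
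\end{proof}

\begin{prop}\label{prop-normal}
The space $\MM$ is a normal local complete intersection of dimension $2d$, with unobstructed general member, near every embedded curve and near every curve which does not lift to $U$.
\end{prop}

\begin{proof}
Let $W$ be a component of the obstructed locus through such a curve. Suppose $\dim W\geq2d-1$. By lemma~\ref{lem-obs} its general member moves in a scroll, so it lifts to $U$. Since $U$ is proper, all members lift. By lemma~\ref{lem-scroll} no member is embedded. This is a contradiction, so $\dim W\leq2d-2$. Serre's criterion finishes the proof.
\end{proof}

\subsection{The Normal Bundle}

\begin{prop}\label{prop-ss}
The general member $C$ of any component of $\Hdg{d}{g}(X)$ has semistable normal bundle.
\end{prop}

\begin{proof}
Suppose that $N'\subset N$ is a line subbundle of degree at least $d+g$, with quotient $N''$. Both are nonspecial, and $T=H^0(N)$. Lemma~\ref{lem-sweep} applies with $\tau=h^0(N')\geq d+1$ and $\sigma=h^0(N'')$. By lemma~\ref{lem-scroll}, $A$ is nef. Put $b=A\cdot C$.

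By \eqref{surf}, the inclusion $\OO_C(C)\subset N'$ is an equality. So $N''=(A+H)|_C$ and $C^2=d+2g-2-b\geq d+g$. Thus $b\leq g-2$ and $K_\Sigma\cdot C<0$, whence $\chi\leq1$. Since $(A+H-C)\cdot C<0$, the space $H^0(A+H)$ injects into $H^0(N'')$. So equality holds in \eqref{sigma}:
\begin{equation}\label{equal}
d-g+1+b=\chi+m+h.
\end{equation}
In particular every section of $A+H$ vanishes wherever $\phi:\Sigma\to X$ is not an immersion.

We deduce that $\phi$ is an immersion. Suppose that $\phi$ contracts a curve to a point. Let $Z$ be the fixed part of the system of hyperplanes through that point. All the sections $v\wedge d\phi\wedge d\phi$ vanish on $Z$. But $H-Z$ is nef, so Kawamata--Viehweg vanishing gives
\[
h^0(A+H)-h^0(A+H-Z)=(A\cdot Z-Z^2)/2>0.
\]
Hence $\phi$ is finite. If $E$ is the exceptional curve over any point of $\Sigma$, then $H-E$ is nef and big. The vanishing of $H^1(K+2H-2E)$ on the blowup says that the point is not a base point of $|A+H|$. So $\phi$ is an immersion.

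Since $c_2(T_X)=4H^2$, the sequence $0\to T_\Sigma\to\phi^*T_X\to\OO(A+H)\to0$ and Noether's formula give
\begin{equation}\label{chern}
m=A^2+2h-6\chi.
\end{equation}

\textbf{First case: $A^2>0$.} We have $b^2\geq A^2C^2$ and $C^2\geq d+g>\frac52b$, so $\frac52A^2<b$. By \eqref{fujita} and \eqref{chern},
\[
\chi+m+h\leq\tfrac52A^2+\chi+6<b+7.
\]
So $d-g\leq5$ by \eqref{equal}, and $g\leq5$ by \eqref{range}. But then $b^2\leq(g-2)^2<2g+4\leq C^2$, a contradiction.

\textbf{Second case: $A\equiv0$.} Then $h=3\chi\leq3$, and \eqref{equal} gives $d\leq g+3$, contrary to \eqref{star}.

\textbf{Third case: $A\equiv\frac m2G\not\equiv0$.} Put $e=C\cdot G$. Equations \eqref{equal} and \eqref{chern} give $d-g+1=4\chi+(3-e)m/2$, so $e\leq2$. By \eqref{conic}, $e=2$. Then $g-2\geq b=m\geq2(d-g)-6$, contrary to \eqref{range}.
\end{proof}

\subsection{Curves on the Cone}

The second part of the next proposition plays the role of Ein's theorem.

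\begin{prop}\label{prop-cone}
Let $p\leq g$.
\begin{enumerate}
\item Let $\Gamma$ be general in a component of $V_{D,p}$. If $Q$ is a general effective divisor with $d-2\leq\deg L(Q)\leq d$, then $L(Q)$ is nonspecial.
\item Let $(\Gamma,Q,s)$ be general in a component of the space of curves of degree $d$ and genus $p$ in $\hX$. If it is simple and unobstructed, then $\Gamma$ is general in a component of a Severi variety and $Q$ is general on $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Otherwise $L$ is special and $h^0(L)=h^0(L(Q))\geq d-p$. Clifford's theorem gives $a\geq2(d-p-1)\geq p+2$. The curves $(\Gamma,0,s)$ form a family of dimension
\[
w=a+p-1+h^0(L)\geq a+d-1.
\]
They are obstructed, since $w=2a+h^1(L)>2a$. This contradicts lemma~\ref{lem-obs}.

(2) Since $N_\Gamma$ is a quotient of $N$, the deformation space $\mathcal B$ of $(\Gamma,Q)$ is smooth of dimension $d+p-1$. Put $\delta=h^1(L(Q))$. Our component has dimension $2d$, so its image $V\subset\mathcal B$ has codimension $\delta$. Suppose $\delta>0$.

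For $u\in H^0(L(Q))$, the obstruction to deforming $u$ is a linear map $T\mathcal B\to H^1(L(Q))$. It vanishes on $TV$, because $h^0(L(Q))$ is constant along $V$. So it is a $\delta\times\delta$ matrix depending linearly on $u$, and it is singular along a hypersurface. Let $u$ be general in a component of this hypersurface. As a rational section of $L$, it has a polar divisor $Q'\leq Q$. Put $n=a+\deg Q'$.

The curve $(\Gamma,Q',u)$ moves in a family of dimension at least
\[
(2d-1)-(d-n)=n+d-1.
\]
Its group $H^1(N)$ is the cokernel of the corresponding map to $H^1(L(Q'))$. That map is not surjective, because its composite with the surjection $H^1(L(Q'))\to H^1(L(Q))$ is not. So the curve is obstructed. Finally $L(Q')$ is special with at least $d-p+1$ sections, so $n\geq2(d-p)\geq p+2$. This contradicts lemma~\ref{lem-obs}.
\end{proof}

\section{Curves on Cubic Surfaces}

We will need the irreducibility of the Severi varieties of $S$. Testa~\cite{T} proved that $V_{D,0}$ is irreducible or empty for every class $D$. We reduce to his theorem by the method of~\cite{H}.

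\begin{lem}\label{lem-drop}
If $p\geq1$, the closure of any component $V$ of $V_{D,p}$ contains a component of $V_{D,p-1}$.
\end{lem}

\begin{proof}
Let $E$ be a general hyperplane section of $S$, let $\Gamma\in V$ be general, and put $P=\Gamma\cap E$. Since $N_\Gamma(-P)=K_\Gamma$, the divisor $P$ is general in its linear system on $E$, and the members of $V$ through $P$ and $p-1$ general points form a one-parameter family. By lemma~\ref{lem-break}, this family has a stable limit $f:C\to S$ with a component dominating $E$.

The generality of $P$ has the following consequence. If a curve of smaller degree than $\Gamma$ meets $E$ only in points of $P$ and points on lines of $S$, then it misses $P$.

\textbf{The limit.} Let $B_i$ be the connected components of $f^{-1}(E)$ which dominate $E$. By conservation of intersection numbers, each of the other connected components maps to a point of $P$ and meets a single noncontracted branch, which is transverse to $E$.

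Let $C_j$ be the normalizations of the noncontracted components not mapping to $E$. Let $p_j$ be the genus of $C_j$, and let $k_j$ be the number of its points on $\bigcup B_i$. Then
\begin{equation}\label{count}
p-1\geq\sum(p_a(B_i)-1)+\sum(p_j+k_j-1).
\end{equation}
Let $\overline C_j$ be the normalization of $f(C_j)$. Apart from the transverse points just described, its points over $E$ form a reduced divisor $Q_j$ with $1\leq\deg Q_j\leq k_j$. Deformations of $\overline C_j$ which fix the transverse points and preserve the contact orders are tangent to $H^0(K_{\overline C_j}(Q_j))$. So $f(C_j)$ contains at most $p_j+k_j-1$ of the general points.

All these inequalities must be equalities. Hence each $B_i$ is an \'etale cover of $E$ with contracted rational trees attached, and $C$ is the union of the $B_i$ and the $C_j$, with no further nodes. Each $\overline C_j$ is general in a family with tangent space $H^0(K_{\overline C_j}(Q_j))$, and these curves vary independently. If $C_j\to\overline C_j$ is not an isomorphism, it preserves the genus and is totally ramified over $Q_j$, so $p_j=0$ and $k_j\leq2$.

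\textbf{The limit is flexible.} Let $\eta$ be as in section~\ref{sec-def}. We first show that it vanishes on each $C_j$.

Suppose $p_j+k_j\geq2$. Then $f$ is an immersion on $C_j-f^{-1}(E)$, because $K_{\overline C_j}(Q_j)$ has no base point off $Q_j$. So $\eta|_{C_j}$ is a constant multiple of $\omega(df,\cdot)$, where $\omega$ is the $2$-form with a simple pole along $E$. In local coordinates with $E=\{x=0\}$,
\[
\omega(df,\cdot)=\frac{f^*dx}{f^*x}\otimes dy-\frac{f^*dy}{f^*x}\otimes dx.
\]
Suppose the constant is nonzero. Then every point of $C_j$ over $E$ is a node of $C$, the residue there is not a multiple of $dx$, and the multiplicity of the branch equals its contact order with $E$. If $k_j=1$, this makes $f(C_j)$ a line, although $p_j\geq1$. If $k_j\geq2$, the images of the points of $Q_j$ are distinct and move with $C_j$. So $C_j$ is attached directly to elliptic components, on which the residue is a multiple of $dx$. Both cases are contradictory.

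Suppose $p_j=0$ and $k_j=1$. If $f(C_j)$ is a free rational curve, then $\eta|_{C_j}=0$. The non-free rational curves are countable in number, so they are transverse to $E$ and miss $P$. Thus in the remaining case $f(C_j)$ is a line $\ell$. Any other $C_i$ attached at the same point of the same elliptic component has $k_i=1$. Its image therefore meets $E$ only in $\ell\cap E$. As $\operatorname{Pic}S\to\operatorname{Pic}E$ is injective, this image is $\ell$. If these components have total degree $e$ over $\ell$, nearby curves meet $\ell$ in $1-e$ points near them. So $e=1$. Thus $C_j$ is a line attached transversally, and $\eta|_{C_j}=0$.

On a contracted tree, $\eta$ now has at most one pole, so it vanishes. On an elliptic component it is then a section of $f^*\OO(-1)$, so it vanishes there too.

\textbf{Lowering the genus.} The moduli of the contracted trees played no role above, so they may be varied. Deform each $C_j$ to a general map, and let its points of attachment follow its intersections with $E$. We obtain a map in the closure of $V$ with no contracted components and with each $C_j$ transverse to $E$.

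Now specialize $E$ to a general nodal hyperplane section. Each $B_i$ becomes a cycle of rational curves. The resulting map is flexible, since its components are unobstructed and the tangent lines at every node are distinct. Keep one node of one cycle. Smoothing the other nodes of that cycle gives a general rational curve in some $|eH|$, which is reduced. Then smooth all the remaining nodes. We get a divisor in $\overline V$ consisting of integral curves of genus $p-1$.
\end{proof}

Let $D$ be a nef class. For a suitable blowdown to $\PP^2$ we have $D=e\lambda-\sum m_ie_i$ with $m_1\geq\dots\geq m_6\geq0$ and $e\geq m_1+m_2+m_3$. Thus $D$ is a nonnegative integral combination of
\begin{equation}\label{gens}
\lambda,\qquad\lambda-e_1,\qquad2\lambda-e_1-e_2,\qquad3\lambda-e_1-\dots-e_k\quad(3\leq k\leq6).
\end{equation}
Apart from $H$, each of these is a sum of classes of the forms $\lambda$, $\lambda-e_i$ and $2\lambda-e_i-e_j-e_k-e_l$. So is $2H$. Hence $D$ is a sum of such classes and at most one copy of $H$.

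If $D^2>0$, general rational members of the summands form a connected nodal curve. Smoothing some of its nodes gives an integral nodal curve of any genus $0\leq p\leq p_a(D)$, which specializes to an integral rational curve. This construction also works when the six points lie on a smooth conic.

\begin{prop}\label{prop-severi}
If $D$ is nef, $D^2>0$ and $0\leq p\leq p_a(D)$, then $V_{D,p}$ is irreducible.
\end{prop}

\begin{proof}
We may assume $p\geq1$ and $D\neq H$. By the decomposition above, $D=D_1+D_2$, where $D_2$ is the class of a conic or a twisted cubic, and $D_1$ is either a conic class or nef and big. Let $R_i\in V_{D_i,0}$ be general. Since $p_a(D)>0$, we have $D_1\cdot D_2\geq2$.

Consider the sets $J$ of $p+1$ nodes of $R_1\cup R_2$ which meet $R_1\cap R_2$. Normalizing the other nodes gives a flexible stable map $f_J$. By lemma~\ref{lem-drop} and Testa's theorem, every component of $V_{D,p}$ contains some $f_J$ in its closure. We connect the maps $f_J$ by moving $R_2$ in a general pencil.

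The normal bundle of $R_1$ is $\OO_{\PP^1}(D_1\cdot H-2)$, so $R_1$ moves arbitrarily at any $D_1\cdot H-1$ points. It follows, even for a pencil of conics, that each member of the pencil has at most one nontransverse intersection with $R_1$, of multiplicity two. So the monodromy on $R_1\cap R_2$ is the full symmetric group.

Next move $R_2$ through a node $y$ of $R_1$, and let $x,x'\in R_1\cap R_2$ be the two points which approach $y$. Suppose that $J$ contains $x$ and $y$ but not $x'$, and obtain $J'$ by replacing $y$ with $x'$. Then $f_J$ and $f_{J'}$ have the same limit, in which a contracted $\PP^1$ joins the three branches. This limit is flexible, because $\eta$ has at most one pole on $R_2$. Indeed it then vanishes on $R_2$, and so has no poles at all.

These two operations connect all the sets $J$.
\end{proof}

\begin{lem}\label{lem-lines}
If $\Gamma\in V_{D,p}$ is general of degree $a\geq3$, then $\Gamma\times_XU$ is irreducible.
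\end{lem}

\begin{proof}
The surface $S\times_XU$ is irreducible, and it is finite and flat over $S$. If the lemma fails, Galois theory shows that $\Gamma$ lifts to an irreducible finite cover of $S$ of degree greater than one. Let $\Sigma$ be its minimal resolution. Then $A$ is the ramification divisor, so it is effective and hence nef. By \eqref{surf} with $\tau=a+p-1$, we have $A\cdot\Gamma=0$ and $\Gamma^2>0$. Thus $A\equiv0$, and the cover is \'etale. But $S$ is simply connected.
\end{proof}

\section{Degeneration to a Hyperplane Section}

Let $Z$ be an irreducible component of $\Hdg{d}{g}(X)$. In this section we prove that its closure contains a Severi variety of $S$. Call a curve in $X$ \emph{regular} if $H^1(N(-1))=0$. Such a curve is an immersion by \eqref{dual}. If it is transverse to $S$, its points on $S$ give \'etale coordinates for its deformations.

\subsection{Limits}

The lemmas of this subsection hold in every degree and genus.

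\begin{lem}\label{lem-hopf}
Let $C$ be general in an irreducible family $W$ of curves of degree $n$ in $Y=X$ or $\hX$, transverse to $S$ or $S_0$ respectively. Let $c$ be the codimension of the image of $W$ in $\operatorname{Sym}^nS$.
\begin{enumerate}
\item If $Y=X$ and $c=0$, then $C$ is regular and embedded.
\item If $Y=\hX$ and $C$ is not a ruling, then $c\geq1$. If $c=1$, then $C$ is unobstructed, embedded and transverse to $S_\infty$. Up to scaling $s$ and finitely many choices, it is determined by $C\cap S_0$. The points of $Q$ are general in $S$, and
\begin{equation}\label{good}
H^1(N(-Q))=0,\qquad h^0(\OO_C(Q))=1.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $c\leq1$, and put $E=N^\vee\otimes K_C$. Restriction to the hyperplane and Serre duality give
\[
h^0(E(1))-h^0(E)=h^1(N(-1))-h^1(N)\leq c.
\]
Curves of degree one are unobstructed. On any other curve the linear forms span at least three dimensions. So $H^0(E)\neq0$ would imply $h^0(E(1))\geq h^0(E)+2$, by Hopf's lemma on bilinear maps~\cite[p.~108]{ACGH}. Thus $H^1(N)=0$, and by \eqref{dual},
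\[
h^0(N(-1))+\deg R=h^0(E(1))\leq c.
\]
In case (1) this says that $C$ is regular. In case (2) the vector field $s\,\partial/\partial s$ gives an inclusion $\OO_C(Q)\subset N(-1)$. So $c=1$, $R=0$ and $h^0(\OO_C(Q))=1$. In both cases, after enlarging $W$ by scaling in (2), it has dimension $2n$. So it is dense in a component of the space of curves.

If two independent linear forms on $C$ vanish on a divisor $\xi$, then $H^0(E(\xi))=0$, because $h^0(E(1))\leq1$. That is, $H^1(N(-\xi))=0$. This applies to two points with the same image, and to $\xi=Q$. The remaining assertions follow.
\end{proof}

Let $\mathcal X\to\mathbb A^1$ be the blowup of $X\times\mathbb A^1$ along $S\times\{0\}$. Its special fiber is $X\cup\hX$, with $S$ glued to $S_\infty$.

\begin{defn}
A \emph{pair} $(\hC,C)$ consists of the following data.
\begin{enumerate}
\item A simple, immersed, unobstructed curve $\hC=(\Gamma,Q,s)$ in $\hX$, transverse to $S_\infty$.
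\item A possibly empty collection $C$ of regular curves $C_j$ in $X$, transverse to $S$.
\item A gluing of $Q$ to some of the points of $C$ on $S$, which involves every $C_j$.
\end{enumerate}
We attach a ruling at each of the other points of $C$ on $S$, and regard the pair as a map from a connected nodal curve to $X\cup\hX$.
\end{defn}

The normal bundles of the components glue to a bundle with no $H^1$. So the space of maps to fibers of $\mathcal X$ is smooth over $\mathbb A^1$ at a pair. Hence the smoothings of a pair lie in a single component of the space of curves in $X$. We say that the pair \emph{belongs} to this component. The component does not change in connected families of pairs. Since the $C_j$ are regular, any deformation of $\hC$ extends to a deformation of the pair.

Let $C_t\subset X$ be a one-parameter family of smooth curves, transverse to $S$ for $t\neq0$. By~\cite{L}, after base change it has a limit as a relative stable map to a chain $X\cup\hX\cup\dots\cup\hX$. Consecutive members of the chain are called \emph{levels}. The cycles on consecutive levels meet the common copy of $S$ properly and in the same zero-cycle.

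Suppose that the limit cycle in $X$ has a component in $S$. Then some level above $X$ contains a curve other than a ruling. We call the cycle on the highest such level the \emph{top cycle}. It meets $S_0$ in $\lim C_t\cap S$. It is the part in $\hX$ of the limit of $C_t$ in a suitable base change of $\mathcal X$.

\begin{lem}\label{lem-limit}
Suppose that the top cycle is a disjoint union of distinct rulings and one further curve $\hC$, which is embedded, unobstructed and transverse to $S_\infty$. Consider the connected components of the part of the domain below it. Suppose that the points of $S$ at which any one or two of these are attached are general. Then $C_t$ converges to a pair $(\hC,C)$.
\end{lem}

\begin{proof}
Descend from the top. The first curve other than a ruling on an intermediate level would meet $S_0$ transversally in general points. This is impossible by lemma~\ref{lem-hopf}(2). So each component of the cycle in $X$ has multiplicity one and meets $S$ transversally in general points. By lemma~\ref{lem-hopf}(1) it is regular and embedded. Any two of these components vary independently, so they are disjoint.

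The limit cycle in $\mathcal X$ is therefore a reduced nodal curve, with all its nodes on $S$. Its arithmetic genus is at least the genus of $C_t$, since the flat limit differs from it only by embedded points. It is also at most this genus, since the stable limit joins the two branches at each node. So this curve is the flat limit. Finally, $\hC$ is simple by lemma~\ref{lem-simple}.
\end{proof}

\begin{lem}\label{lem-div}
Suppose that the limit of $C_t$ has a component in $S$. Suppose that $\lim C_t\cap S$ is a general point of a subvariety of codimension at most one in the Hilbert scheme of points of $S$. Then this subscheme is reduced, and $C_t$ converges to a pair in which $\hC$ satisfies \eqref{good}.
\end{lem}

\begin{proof}
Let $\hC$ be a component of the top cycle other than a ruling, and let $n$ be its degree.

Suppose first that the subscheme is a general nonreduced one. By lemma~\ref{lem-hopf}(2), $\hC\cdot S_0$ contains the double point with multiplicity two. Let $W$ be the closure of $\hC$ under specialization and under the automorphisms $s\mapsto cs+v$, where $v\in H^0(S,L)$. Its general member is transverse to $S_0$. The closure of its image in $\operatorname{Sym}^nS$ properly contains the diagonal, so it has codimension at most one. By lemma~\ref{lem-hopf}(2) the codimension is one and $\hC$ is embedded. Thus the scheme $\hC\cap S_0$ is a union of connected components of $\lim C_t\cap S$. It is then a general point of the divisor of nonreduced subschemes, and it also lies on a different divisor. This is absurd.

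So the points are distinct. Each component of the top cycle other than a ruling imposes at least one condition on its own points. Hence $\hC$ is the only such component, it has $c=1$, and the rulings are general with respect to it. Now apply lemmas~\ref{lem-hopf}(2) and~\ref{lem-limit}.
\end{proof}

\begin{lem}\label{lem-merge}
Consider a family of pairs belonging to $Z$. Suppose that one curve $C_1$ of $C$ converges to a pair $(\hC',C')$, and that the others are constant. Suppose that the curves in $\hX$ converge to a simple immersed curve $\hC$, transverse to $S_\infty$. Let $Q_1\subset Q$ be the points glued to $C_1$. Assume that
\[
H^1(N_{\hC}(-Q_1))=0,\qquad\Gamma'\neq\Gamma,
\]
and that $\hC'$ passes through a point of $Q_1$.

Then there is a pair belonging to $Z$ with $a=\deg\Gamma+\deg\Gamma'$ and with $p$ at least the genus of $\hC$. It has no rulings if the given pairs have none. It satisfies \eqref{good} if $\hC$ and $\hC'$ do.
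\end{lem}

\begin{proof}
We use the expansion of $\mathcal X$ over $\mathbb A^2$~\cite{L}. Its general fiber is $X$, its fibers over the punctured axes are $X\cup\hX$, and its fiber over the origin is $X\cup\hX\cup\hX$. Our family lies over one axis. It converges to the union of $C'$ and the other $C_j$ in $X$, of $\hC'$ on the middle level, of $\hC$ on the top level, and of rulings.

The glued normal bundle of the two upper levels has no $H^1$. This follows from the hypothesis on $\hC$, from $H^1(N_{\hC'})=0$, and from the triviality of the normal bundle of a ruling. Since the curves in $X$ are regular, the same vanishing holds on the whole curve. So the space of maps is smooth over $\mathbb A^2$ at this point.

Moving along the other axis gives the required pair. Its curve in $\hX$ is a smoothing of $\hC\cup\hC'$ together with the rulings attached to them. It is simple because $\Gamma+\Gamma'$ is reduced. The conditions \eqref{good} follow by semicontinuity; for the second, first contract the rulings.
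\end{proof}

Our next aim is to find a pair which belongs to $Z$, has no rulings, and satisfies
\begin{equation}\label{big}
a+p\geq g+3,\qquad\text{with strict inequality if }g\leq2.
\end{equation}

\subsection{Regular Components}

\begin{prop}\label{prop-reg}
If the general member of $Z$ is regular, such a pair exists.
\end{prop}

\begin{proof}
Given a general regular curve of degree at least two, move one of its points $q_1$ on $S$ along a general hyperplane section of $S$, and fix the others. By lemmas~\ref{lem-break}(1) and~\ref{lem-div}, the curve degenerates to a pair satisfying \eqref{good}. Moreover the curve $\hC$ of this pair passes through any prescribed fixed point $q_2$.

In particular some pair belonging to $Z$ satisfies \eqref{good}. Choose one with $a$ maximal, and deform it to be general. Suppose that it has a ruling, attached to $C_1$ at $q_1$. Choose a point $q_2$ at which $C_1$ is glued to $\hC$. By \eqref{good} the curve $C_1$ is general, so we may degenerate it as above to a pair $(\hC',C')$.

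We have $p\geq\deg Q\geq1$, so $a\geq3$. Hence
\[
h^0(N_{\hC}(-Q))=2a>a+1\geq h^0(L(Q)).
\]
So $\hC$ can be deformed, with $Q$ fixed, in a way that moves $\Gamma$. We may therefore assume $\Gamma\neq\Gamma'$. Then lemma~\ref{lem-merge} contradicts the maximality of $a$.

So there are no rulings, and $a+p\geq a+\deg Q=d\geq g+4$.
\end{proof}

\subsection{Other Components}

Now suppose that a general $C\in Z$ is not regular. Put $\VV=H^0(N(-1))\neq0$ and $P=C\cap S$. Since $H^0(N(-2))=0$, a section in $\VV$ is determined by its values on $P$. By proposition~\ref{prop-ss}, every line subbundle of $N(-1)$ has degree at most $g-1$. Put
\[
n_0=d-\lfloor g/2\rfloor-1.
\]
By \eqref{range}, $n_0\geq g+2$ and $n_0\geq d/2$.

\begin{lem}\label{lem-points}
\begin{enumerate}
\item If the values of a subspace $\VV'\subset\VV$ at each point of $P$ lie in a line, then $\dim\VV'\leq(g+1)/2$.
\item Any $n_0$ points of $P$ are general in $S$.
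\end{enumerate}
\end{lem}

\begin{proof}
Let $E\subset N(-1)$ be a subsheaf of rank two with a nonzero section. Saturate the section, and apply Clifford's theorem to the resulting subbundle and quotient. This gives $h^0(E)\leq\frac12\deg E+2$ if $E$ is generically generated. In the same way $\dim\VV\leq g+1$.

If $\VV'$ spans a line subbundle, (1) is Clifford's theorem. Otherwise $\VV'$ generically generates a subsheaf of degree $2g-2-d$. Then $\dim\VV'\leq g+1-d/2\leq(g+1)/2$.

For $J\subset P$, the codimension of $\VV(-J)$ in $\VV$ depends only on $|J|$, by uniform position~\cite[ch.~III]{ACGH}. It is a concave function of $|J|$. Let $j$ be the largest size for which $\VV(-J)\neq0$. We claim $j\leq g/2$.

If each of $j$ points imposes two conditions, then $2j+1\leq\dim\VV\leq g+1$. Otherwise the $j$-th point imposes one condition. Fix $x\in P$, and let $J\not\ni x$ have size $j$. The values of $\VV(-J)$ at $x$ form a line, and this line does not change when one point is removed from $J$. So it is independent of $J$. The spaces $\VV(-J)$ span a space of dimension at least $j+1$, to which (1) applies. This proves the claim.

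By \eqref{dual}, $H^1(N(-P+J))=0$ whenever $|J|>g/2$. This gives (2).
\end{proof}

\begin{prop}\label{prop-irreg}
In this case too, there is a pair which belongs to $Z$, has no rulings, and satisfies \eqref{big}.
\end{prop}

\begin{proof}
Order the points of $P$, and let $I\subset S^d$ be the locus of $P$. It has codimension $\dim\VV$. At $x\in P$ we have $N(-1)_x=(T_S\otimes L^{-1})_x=T_x^*S$. The residue theorem on $C$ shows that $\VV$ annihilates $T_PI$. So $\VV$ is the conormal space of $I$ at $P$.

The lines in $T_xX$ transverse to $S$ form an affine space under $T^*_xS$. Call the collection of tangent lines of a curve at $P$ its \emph{slope}. Let $\Phi$ be the component through $C$ of the fiber over $P$. Its tangent space is $\VV$, and the differential of the slope is restriction to $P$. The image of this differential is the conormal space, which is constant along $\Phi$. So the slopes of members of $\Phi$ are dense in an affine subspace parallel to the conormal space.

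Choose a general conormal vector $\xi$, and an arc $C_t$ in $\Phi$ whose slope goes to infinity along a line with direction $\xi$. The limit cycle cannot be transverse to $S$, so it has a component in $S$. The top cycle meets $S_0$ transversally in $P$, so its tangent lines there are limits of those of $C_t$. Passing to the top level multiplies all slopes by the same parameter. Hence the slope of the top cycle, measured from the rulings, is $\kappa\xi$ for some $\kappa\in\mathbb C$.

By lemmas~\ref{lem-hopf}(2) and~\ref{lem-points}(2), any component $\hC$ of the top cycle other than a ruling contains more than $n_0\geq d/2$ points of $P$. So there is exactly one. The space $H^0(N_{\hC})$ surjects onto the fibers of $N_{\hC}$ at $n_0$ points. Hence every quotient line bundle of $N_{\hC}$ has at least $g+2$ sections. As the genus of $\hC$ is at most $g$, there is no nonzero map $N_{\hC}\to K_{\hC}(x+y)$. Thus
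\[
H^1(N_{\hC}(-x-y))=0\qquad\text{for all }x,y\in\hC.
\]

If $\kappa=0$, the section $s\,\partial/\partial s$ of $N_{\hC}$ vanishes doubly on $S_0$. Then $\hC$ is obstructed by \eqref{dual}. So $\kappa\neq0$. No coordinate of $\xi$ vanishes, since $S$ is general, so the top cycle contains no rulings. The pairs $(P,\xi)$ depend on $2d$ parameters. Therefore $\hC$, after scaling, is general in a component of the space of curves of degree $d$. It follows that $\hC$ is embedded, and hence simple. By proposition~\ref{prop-cone}(2), $\Gamma$ and $Q$ are general.

The map $T_PI\to N_\Gamma|_P$ has rank at most $a+p-1$. So the conormal vectors annihilating the tangent lines of $\Gamma$ form a space of dimension at least $d-(a+p-1)$. By lemma~\ref{lem-points}(1),
\[
a+p\geq d-(g-1)/2,
\]
which implies \eqref{big}. In particular any $g+2$ points of $Q$ are general in $S$. The limit has genus $g$, so any two connected components below $\hC$ are attached to it in at most $g+2$ points altogether. Lemma~\ref{lem-limit} finishes the proof.
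\end{proof}

\subsection{Removing the Curves in $X$}

\begin{thm}\label{thm-hyp}
The closure of $Z$ in $\MM$ contains $V_{D,g}$ for some class $D$ of degree $d$ with $V_{D,g}\neq\emptyset$.
\end{thm}

\begin{proof}
Among the pairs which belong to $Z$, have no rulings and satisfy \eqref{big}, choose one with $a$ maximal. Deform it to be general. By proposition~\ref{prop-cone}(2), $\Gamma$ and $Q$ are general. If $C$ is empty, the projection $\mathcal X\to X$ exhibits $\Gamma$ as a limit of members of $Z$. Then we are done by proposition~\ref{prop-severi}.

Otherwise let $C_1$ be a curve of $C$, attached at $Q_1=q_1+\dots+q_k$. Then $k\leq g-p+1$, so $a\geq k+2$. The case $k=2$, $a=4$ would force $p\leq1$, $g=p+1$ and equality in \eqref{big}, which is excluded. Hence $a>k^2/(k-1)$ if $k\geq2$.

The bundle $N_\Gamma=K_\Gamma(1)$ is very ample, with at least $k+1$ sections. So $C_1$ is general. By the general position theorem, the nonspecial bundle
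\[
N_\Gamma(-q_2-\dots-q_k)
\]
is base point free.

Move $q_1$ along $\Gamma$, keeping the other points fixed, and let $C_1$ follow. Some limit of $C_1$ has a component in $S$. For $k\geq2$ this is lemma~\ref{lem-break}(2). For $k=1$ it follows from lemma~\ref{lem-lines}, because $\Gamma$ meets some line of $S$.

Consider the deformations of $\Gamma$ through $q_2,\dots,q_k$. By base point freeness, they have no other fixed point and no fixed tangent direction at these points. So the limit of $Q_1$ is general in a subvariety of codimension at most one. By lemma~\ref{lem-div}, it is reduced and $C_1$ converges to a pair $(\hC',C')$. The limit of $q_1$ avoids $Q-Q_1$, whose points are general. Once $q_2,\dots,q_k$ are given, $\Gamma'$ depends on at most one parameter and $\Gamma$ on at least two. So $\Gamma'\neq\Gamma$.

By proposition~\ref{prop-cone}(1), the bundles $L(Q-q_1)$ and $L(Q-q_1-q)$, for $q\in Q-q_1$, are nonspecial. So $L(Q)$ stays nonspecial and has no base point on $Q$ as $q_1$ moves to its limit. We can therefore carry $s$ along. The limit $\hC$ satisfies $H^1(N_{\hC}(-Q_1))=0$, by \eqref{vert} and base point freeness. Now lemma~\ref{lem-merge} contradicts the maximality of $a$.
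\end{proof}

\section{Irreducibility}

It remains to produce curves and to compare the different classes $D$.

\begin{lem}\label{lem-exist}
For all $d\geq g+3$, the scheme $\Hdg{d}{g}(X)$ contains an unobstructed curve.
\end{lem}

\begin{proof}
Let $G$ be a conic class on $S$. Choose a line $\ell$ and a conic class $G'$ with $\ell\cdot G=G'\cdot G=1$. Smooth members $C$ of $|H+\ell+xG|$ and $|H+G'+xG|$ have genus $2x+1$ and $2x+2$ respectively, and degree $g+3$. For $g=0$ take a twisted cubic. In each case $H^0(S,C-2H)=0$, so $\OO_C(1)$ is nonspecial. The sequence
\[
0\to K_C(1)\to N\to\OO_C(1)\to0
\]
shows that $C$ is unobstructed in $X$. Now attach $d-g-3$ general lines of $X$ meeting $C$. They have trivial normal bundle, so the union is unobstructed and smoothable~\cite[lemma 2.3]{HRS}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-main}]
By propositions~\ref{prop-normal} and~\ref{prop-ss} and lemma~\ref{lem-exist}, only irreducibility remains.

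A curve which specializes to an integral rational curve of degree $d$ does not lift to $U$, because $F$ has no rational curves. So $\MM$ is normal at such a curve. In particular each nonempty $V_{D,g}$ of degree $d$ lies in a unique component $Z(D)$ of $\MM$. By theorem~\ref{thm-hyp} it suffices to show that $Z(D)$ is independent of $D$.

The vanishing cycles of $S\subset X$ are conjugate and generate the lattice $E_6$. So the monodromy group is the Weyl group of $E_6$, and $Z(D)$ depends only on the orbit of $D$.

Specialize $S$ to a hyperplane section with one node, and take a simultaneous resolution. Its special fiber $S'$ is the blowup of $\PP^2$ at six points on a conic. The curve over the node is $\alpha=2\lambda-\sum e_i$. We may assume that $D$ is a nonnegative combination of the classes \eqref{gens}. Their intersection numbers with $\alpha$ are, in order,
\[
2,\ 1,\ 2,\ 3,\ 2,\ 1,\ 0.
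\]
If $D\cdot\alpha\leq1$, then $D$ is $jH$, $jH+\lambda-e_1$ or $jH+e_6$. These have distinct degrees modulo $3$, so $D$ is determined by $d$.

Suppose $D\cdot\alpha\geq2$. The construction following \eqref{gens} gives a nodal curve $\Gamma\subset S'$ of class $D$ and genus $g$. It is transverse to $\alpha$ and specializes to an integral rational curve. Consider the stable maps $\Gamma$ and $\Gamma\cup\alpha$, the second glued at one point. Each has normal bundle $\omega(H)$, which has no $H^1$. So both deform to the nearby surfaces, where they give members of $V_{D,g}$ and $V_{D+\alpha,g}$.

As maps to $X$, both families converge to $\Gamma$, and $\MM$ is normal there. Hence $Z(D)=Z(D+\alpha)$. We have $(D+\alpha)^2>D^2$, and the square of a class of degree $d$ is at most $d^2/3$. So after finitely many steps we reach the case $D\cdot\alpha\leq1$.
\end{proof}

\section{Curves on the Fermat Cubic}

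Lemma~\ref{lem-scroll} used the inequality between $d$ and $g$ to exclude curves on scrolls. We now show that some such inequality is needed. Let $X$ be the Fermat cubic, and let $\zeta$ be a primitive cube root of unity.

Roulleau~\cite{R} proved that the complement in $F$ of twelve disjoint elliptic curves is the quotient of the complex $2$-ball by a lattice acting freely. This lattice is contained in the projective unitary group over $\mathbb Z[\zeta]$ of the form $|x|^2+|y|^2-|z|^2$.

\begin{lem}\label{lem-geod}
For infinitely many $n$ there is a curve $B$ in $F$ of genus $n+1$ with $K_F\cdot B=3n$.
\end{lem}

\begin{proof}
Let $l\equiv2\pmod3$ be an odd prime. The vector $v=(\frac{l+1}2,0,\frac{l-1}2)$ has norm $l$. The form on $v^\perp$ is $|x|^2-l|y|^2$, which is anisotropic over $\mathbb Q(\zeta)$. So the disc in $\PP(v^\perp)$ has a compact quotient $B$ by its stabilizer, and $B$ maps birationally onto a curve in $F$.

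The canonical bundles of the ball and of the disc are the cube and the square of the tautological line bundle. Hence $K_F\cdot B=\frac32\deg K_B$.

Different primes give different curves, since they are distinct modulo norms from $\mathbb Q(\zeta)$. These curves have negative normal bundles, so they do not move. Thus only finitely many of them have any given degree.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-fermat}]
Take $B$ as in lemma~\ref{lem-geod} with $n\geq4$, and let $\pi:\Sigma=B\times_FU\to B$. This scroll has degree $h=3n$. The map $\Sigma\to X$ is birational onto its image, since $X$ contains no planes or quadrics. It is finite, since a cone in $X$ has an elliptic base. So the subschemes of length two which it fails to embed form a family of dimension at most one.

Let $d>11n$, and let $M$ be a line bundle of degree $d-6n$ on $B$. Then $M$ is very ample, and so is $2H+\pi^*M$. A general member of $|2H+\pi^*M|$ therefore embeds in $X$. It has degree $d$, and by adjunction its genus is $d-h+2n+1=d-n+1$.

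By Riemann--Roch, $h^0(2H+\pi^*M)\geq3d-12n$. Letting $M$ vary, we obtain a family in $\Hdg{d}{d-n+1}(X)$ of dimension at least
\[
(3d-12n-1)+(n+1)=3d-11n>2d.
\]
By lemma~\ref{lem-exist}, this scheme also has a component of dimension $2d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D.~Abramovich and A.~Bertram. The formula $12=10+2\times1$ and its generalizations: counting rational curves on $\mathbb F_2$. \emph{Contemp. Math.} 276 (2001), 83--88.

\bibitem{AC} E.~Arbarello and M.~Cornalba. Su una congettura di Petri. \emph{Comment. Math. Helv.} 56 (1981), 1--38.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris. \emph{Geometry of Algebraic Curves, Vol.~I}. Springer, 1985.

\bibitem{ACG} P.~Autissier, A.~Chambert-Loir and C.~Gasbarri. On the canonical degrees of curves in varieties of general type. \emph{Geom. Funct. Anal.} 22 (2012), 1051--1061.

\bibitem{CH} L.~Caporaso and J.~Harris. Counting plane curves of any genus. \emph{Invent. Math.} 131 (1998), 345--392.

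\bibitem{CG} C.~H. Clemens and P.~Griffiths. The intermediate Jacobian of the cubic threefold. \emph{Ann. of Math.} 95 (1972), 281--356.

\bibitem{CS} I.~Coskun and J.~Starr. Rational curves on smooth cubic hypersurfaces. \emph{Int. Math. Res. Not.} 2009, 4626--4641.

\bibitem{DS} T.~Dedieu and E.~Sernesi. Equigeneric and equisingular families of curves on surfaces. \emph{Publ. Mat.} 61 (2017), 175--212.

\bibitem{DT} S.~Donaldson and R.~Thomas. Gauge theory in higher dimensions. In \emph{The Geometric Universe}, Oxford University Press, 1998, 31--47.

\bibitem{E1} L.~Ein. Hilbert scheme of smooth space curves. \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986), 469--478.

\bibitem{E2} L.~Ein. The irreducibility of the Hilbert scheme of smooth space curves. \emph{Proc. Sympos. Pure Math.} 46, Part 1 (1987), 83--87.

\bibitem{FO} E.~Feng and F.~Okamura. Moduli space of genus one curves on quartic and quintic del Pezzo threefolds. arXiv:2606.00876.

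\bibitem{Fu} T.~Fujita. Remarks on quasi-polarized varieties. \emph{Nagoya Math. J.} 115 (1989), 105--123.

\bibitem{H} J.~Harris. On the Severi problem. \emph{Invent. Math.} 84 (1986), 445--461.

\bibitem{HRS} J.~Harris, M.~Roth and J.~Starr. Curves of small degree on cubic threefolds. \emph{Rocky Mountain J. Math.} 35 (2005), 761--817. arXiv:math/0202067.

\bibitem{LT} B.~Lehmann and S.~Tanimoto. Geometric Manin's conjecture and rational curves. \emph{Compos. Math.} 155 (2019), 833--862.

\bibitem{L} J.~Li. Stable morphisms to singular schemes and relative stable morphisms. \emph{J. Differential Geom.} 57 (2001), 509--578.

\bibitem{MN} S.~Mukai and H.~Nasu. Obstructions to deforming curves on a $3$-fold, I. \emph{J. Algebraic Geom.} 18 (2009), 691--709.

\bibitem{R} X.~Roulleau. The Fano surface of the Fermat cubic threefold, the del Pezzo surface of degree $5$ and a ball quotient. \emph{Proc. Amer. Math. Soc.} 139 (2011), 3405--3412.

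\bibitem{T} D.~Testa. The irreducibility of the spaces of rational curves on del Pezzo surfaces. \emph{J. Algebraic Geom.} 18 (2009), 37--61.

\bibitem{V} R.~Vakil. The enumerative geometry of rational and elliptic curves in projective space. \emph{J. Reine Angew. Math.} 529 (2000), 101--153.

\end{thebibliography}

\end{document}
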